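\documentclass{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\uu}{\mathfrak u}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}

\title[Non-abelian f-KT lattices]{Singular solutions of the non-abelian full Kostant-Toda lattices and the partial flag varieties}
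\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every nilpotent element $e$ of a semisimple Lie algebra defines a full Kostant-Toda (f-KT) lattice, which in general is non-abelian. For a principal element of a split algebra, Xie parametrized the Laurent series solutions by the spectral data and the flag variety. We determine the Laurent series solutions for every $e$, over every field of characteristic zero. They form an explicit open subset of the product of the Slodowy slice and a partial flag variety. Over $\C$ the whole flag variety occurs for spectral data outside a hypersurface. We solve the indicial equations, diagonalize the Kowalevski matrices and prove the compatibility conditions. We then show that the whole flag variety occurs for all spectral data if and only if every Laurent solution is weight homogeneous, and we classify the elements with this property in all real and all split simple Lie algebras. Over $\C$ only the principal elements qualify. Over $\R$ the list includes every non-compact real form and every $\Theta$-positive structure, together with further classical and exceptional cases.
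\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the singular solutions of the full Kostant-Toda (f-KT) lattice attached to an arbitrary nilpotent element, and decides when they fill out a flag variety.

Flaschka and Haine \cite{FH} related the blow-ups of Kostant's tridiagonal lattice \cite{Ko79} to the Bruhat decomposition. Ercolani, Flaschka and Singer \cite{EFS} used companion matrices to embed the isospectral sets of the f-KT lattice in the flag variety. Real blow-ups of tridiagonal lattices were regularized by Feh\'er and Tsutsui \cite{FT} and by Casian and Kodama \cite{CK}. Xie \cite{Xie} then carried out the Kowalevski-Painlev\'e analysis of the f-KT lattice on all split simple Lie algebras. There every Laurent solution is weight homogeneous, the leading terms are indexed by the Weyl group, and the solutions are parametrized by $\C^\ell\times G/B$. Frenkel \cite{Fr} had obtained a parallel description of the singularities of Miura opers.

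In all these works the constant part of the Lax matrix is a principal nilpotent element. Other nilpotent elements lead to non-abelian lattices, such as the matrix Toda lattice of \cite{BMRL,Ge}; opers for even nilpotent elements are studied in \cite{CS}. Painlev\'e tests for matrix equations (c.f.\ \cite{BS,AS}) start from an ansatz for the pole. We shall see that for non-abelian f-KT lattices the natural ansatz usually misses solutions. We know of no earlier classification of the singular solutions of these lattices.

Let $F$ be a field of characteristic zero and $\g$ a semisimple Lie algebra over $F$, not necessarily split. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple and $\g=\bigoplus_j\g_j$ the grading by $\ad h$. Subscripts denote graded components. The f-KT lattice of $e$ is
\begin{equation}\label{eq:toda}
\frac{dL}{dt}=[L_{\ge0},L]=[L,L_{<0}],\qquad L\in\cE:=e+\g_{\le1}.
\end{equation}
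For principal $e$ in a split algebra this is the system of \cite{Xie}. For $e\in\mathfrak{sl}_{nr}$ with $r$ Jordan blocks of size $n$, the Lax matrix is block Hessenberg with $r\times r$ blocks.

Let $G$ be the simply connected group of $\g$, and let $P$ and $N_-$ be the subgroups with Lie algebras $\g_{\ge0}$ and $\g_{<0}$. Put $Y=G/P$, with base point $o$ and big cell $\Omega=N_-o$. The spectral data are the points of the Slodowy slice $\cS=e+\ker\ad f$. Let $\cM\subset\cS\times Y$ be the open set of pairs $(C,y)$ for which the curve $\exp(tC)y$ meets $\Omega$. For such a pair write $\exp(tC)y=u(t)o$ with $u(t)\in N_-$, and put $L_{C,y}=\Ad(u(t)^{-1})C$.

\begin{theorem}[Theorems \ref{thm:laurent} and \ref{thm:generic}]
The map $(C,y)\mapsto L_{C,y}$ is a bijection from $\cM(F)$ onto the set of formal Laurent solutions of \eqref{eq:toda} over $F$. Over $\C$ these solutions are meromorphic on the plane. For every $C$, the flags that give no solution form a subvariety of codimension at least two, and for $C$ outside a hypersurface of $\cS$ there are no such flags.
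\end{theorem}

A Laurent solution is \emph{weight homogeneous} if $\ord_tL_j\ge j/2-1$ for all $j\le1$. The Kowalevski-Painlev\'e analysis of these solutions has three steps: find the leading terms (the balances), find the resonances, and check compatibility. Let $Y^h$ be the zero set of $h$ on $Y$. With $M$ the centralizer of $h$, each point of $Y^h(F)$ has the form $m\dot wo$, where $m\in M(F)$ and $w$ lies in the relative Weyl group.

\begin{theorem}[Theorems \ref{thm:indicial}, \ref{thm:spectrum} and \ref{thm:compat}]
The balances correspond bijectively to the points $z=m\dot wo$ of $Y^h$ with $\exp(e)z\in\Omega$. The residue of $L_0$ is conjugate under $M$ to $\frac12(h-w^{-1}h)$. The Kowalevski matrix is diagonalizable. Its eigenvalues are the numbers $1+k/2$, where $k$ runs over the highest weights of the $\mathfrak{sl}_2$-module $\g$, and the numbers $\frac12(w\alpha)(h)$, where $\alpha$ runs over the roots of $\g_{>0}$ with multiplicity. All compatibility conditions hold.
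\end{theorem}

Two features of the principal case can fail in general: some flags may give no solution, and some solutions may not be weight homogeneous. The two failures turn out to be equivalent. We call $e$ \emph{definite over $F$} if $o$ is the only point of $Y(F)$ fixed by $e$.

\begin{theorem}[Theorem \ref{thm:definite}]
The following are equivalent: the Laurent solutions over $F$ are parametrized by all of $\cS(F)\times Y(F)$; every Laurent solution over $F$ is weight homogeneous; $e$ is definite over $F$.
\end{theorem}

\begin{theorem}[Theorems \ref{thm:anyfield}, \ref{thm:split} and \ref{thm:real}]
Let $\g$ be simple and $e\neq0$.
\begin{enumerate}
\item If $P$ is a minimal parabolic $F$-subgroup and $e$ has a non-zero component along each simple relative root, then $e$ is definite. For any other definite $e$, the type of $P$ is one side of a multiple edge of the relative Dynkin diagram.
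\item For split $\g$, the non-principal definite elements are described by anisotropic quadratic forms in types $B$, $C$, $F_4$ and by irreducible binary cubics in type $G_2$. Over $\C$ there are none.
\item For $F=\R$, the definite elements not covered by {\rm(1)} occur exactly in the cases of Table \ref{tab:real} and in six cases of restricted type $F_4$.
\end{enumerate}
\end{theorem}

Thus the main theorem of \cite{Xie} extends to every non-compact real form and to a short list of further flag manifolds, and in its original shape it extends no further over $\R$ or $\C$. The real list contains the $\Theta$-positive pairs of Guichard and Wienhard \cite{GW}, which are related to the magical triples of \cite{BCGGO}. It also contains the Shilov boundaries of non-tube domains and several flag manifolds of $\mathfrak{sp}(p,q)$ and of exceptional algebras that are not $\Theta$-positive.

The companion embedding and the solution by factorization are classical ideas \cite{Ko78,Ko79,EFS}; for two blocks they amount to viewing a Riccati equation as a flow on a Grassmannian \cite{Sh}. Our analysis rests on a scaling identity for this embedding, and does not use the results of \cite{Xie}.

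Section \ref{sec:tau} introduces the $\tau$-function and finds all Laurent solutions. Section \ref{sec:KP} contains the Kowalevski-Painlev\'e analysis. Section \ref{sec:definite} classifies the definite elements. Section \ref{sec:example} works out the matrix lattices, and Section \ref{sec:problems} lists what remains open.

\section{$\tau$-functions of the non-abelian f-KT lattice}\label{sec:tau}

\subsection{Background on Lie theory}
Write $\p=\g_{\ge0}$, $\p_-=\g_{\le0}$, $\n_+=\g_{>0}$, $\n_-=\g_{<0}$ and $\s=\ker\ad f$. Let $P_-=MN_-$, and let $\gamma$ be the cocharacter of $G$ with derivative $h$. We denote by $\p_y$ the stabilizer of $y\in Y$ in $\g$, and put $D=Y\setminus\Omega$.

Choose a maximal $F$-split torus $A$ containing the image of $\gamma$. Let $\Phi$ be the relative root system, with root spaces $\g^\alpha$ of dimension $n_\alpha$ and Weyl group $W$. The component of $x\in\g$ in $\g^\alpha$ is $x^\alpha$. Choose a base $\Pi$ on which $h$ is non-negative, and put $\Theta=\{\alpha\in\Pi:\alpha(h)>0\}$. The Weyl group $W_M$ of $M$ is generated by the reflections in $\Pi\setminus\Theta$. We use the following standard facts; see \cite{BT} for the relative theory.
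\begin{enumerate}
\item[(F1)] $Y(F)$ is the disjoint union of the sets $P(F)\dot wo$, and also of the sets $P_-(F)\dot wo$, for $w\in W_M\backslash W/W_M$.
\item[(F2)] The maximal $F$-split tori of $M$ are conjugate under $M(F)$. Moreover $M(F)=Z_G(A)(F)\,M^+$, where $M^+$ is generated by the $F$-points of the root subgroups of $M$.
\item[(F3)] For any $\mathbb Z$-grading, a non-zero element of degree $2$ lies in an $\mathfrak{sl}_2$-triple whose neutral element has degree $0$. A non-zero element of $\g^\delta$ lies in a triple with neutral element $\delta^\vee$.
\end{enumerate}
By (F1), every $y\in Y(F)$ can be written as
\begin{equation}\label{eq:type}
y=uz,\qquad z=m\dot wo,\qquad u\in N_-(F),\quad m\in M(F).
\end{equation}
The point $z=\lim_{s\to0}\gamma(s)^{-1}y$ lies in $Y^h(F)$ and is determined by $y$. We call the double coset of $w$ the \emph{type} of $y$.

\subsection{The companion embedding}
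The next lemma is due to Kostant \cite{Ko78} for principal $e$, to Lynch \cite{Ly} for even $e$, and to Gan and Ginzburg \cite{GG} in general. We recall a proof that works over $F$.

\begin{lemma}\label{lem:slice}
The map $\cS\times N_-\to\cE$, $(C,u)\mapsto\Ad(u^{-1})C$, is an isomorphism of $F$-varieties.
\end{lemma}
\begin{proof}
Write $u=\exp U$. For $j\le1$, the component of degree $j$ of $\Ad(u^{-1})C$ is $C_j+[e,U_{j-2}]$ plus a polynomial in the $C_i$ and $U_{i-2}$ with $i>j$. We have $\g_j=\s_j\oplus[e,\g_{j-2}]$, and $\ad e$ is injective on $\g_{j-2}$. So $C_j$ and $U_{j-2}$ are recovered polynomially, by descending induction on $j$.
\end{proof}

From now on we identify $\cE$ with the open subset $\cS\times\Omega$ of $\cX:=\cS\times Y$. If $L=\Ad(u^{-1})C$ varies with $t$, then
\begin{equation}\label{eq:diff}
\dot L=\Ad(u^{-1})\dot C+[L,u^{-1}\dot u].
\end{equation}
By the lemma, $\dot L$ determines $\dot C$ and $u^{-1}\dot u$. Hence \eqref{eq:toda} is equivalent to
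\begin{equation}\label{eq:lin}
\dot C=0,\qquad u^{-1}\dot u=L_{<0}.
\end{equation}
In other words, the Toda vector field is the restriction to $\cE$ of the regular vector field $\xi(C,y)=(0,C\cdot y)$ on $\cX$.

\subsection{The $\tau$-function and the singular solutions}
Let $V=\Lambda^{\dim\n_+}\g$, and let $v$ span the line $\Lambda^{\dim\n_+}\n_+$. Its weight is $\lambda=\sum_{\alpha(h)>0}n_\alpha\alpha$, and $Fv$ is the eigenspace of $h$ in $V$ with the largest eigenvalue. The stabilizer of this line is $P$, so $Y\subset\mathbb P(V)$. Let $v^*\in V^*$ satisfy $\langle v^*,v\rangle=1$ and vanish on the other eigenspaces of $h$. It is semi-invariant under $P_-$. Put $\tau(g)=\langle v^*,gv\rangle$. By the Bruhat decomposition, $\tau(g)=0$ if and only if $go\in D$.

For $C\in\cS$ and $y=go$, define the $\tau$-function, up to a constant factor, by
\[
\tau_{C,y}(t)=\tau(\exp(tC)g).
\]
Then $\cM=\{(C,y):\tau_{C,y}\not\equiv0\}$. It is open in $\cX$, since its complement is defined by the vanishing of the Taylor coefficients. For $(C,y)\in\cM(F)$ there is a unique factorization $\exp(tC)g=u(t)p(t)$ with $u\in N_-(F((t)))$ and $p\in P(F((t)))$, and $L_{C,y}=\Ad(u^{-1})C$.

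\begin{theorem}\label{thm:laurent}
The map $(C,y)\mapsto L_{C,y}$ is a bijection from $\cM(F)$ onto the set of solutions of \eqref{eq:toda} in $\cE(F((t)))$. Every formal Puiseux solution is a Laurent solution. If $F\subset\C$, then $L_{C,y}$ is meromorphic on $\C$, and its poles are exactly the zeros of $\tau_{C,y}$.
\end{theorem}
\begin{proof}
Let $K=F((t^{1/r}))$, and write $L\in\cE(K)$ as $\Ad(u^{-1})C$ with $C\in\cS(K)$ and $u\in N_-(K)$. The first equation in \eqref{eq:lin} says that $C\in\cS(F)$. Assume this, and put $\psi=\exp(-tC)uv$. Then
\[
\dot\psi=\exp(-tC)\,u\,(u^{-1}\dot u-L)v .
\]
The second equation in \eqref{eq:lin} says that $u^{-1}\dot u-L\in\p\otimes K$, which is therefore equivalent to $\dot\psi\in K\psi$. Dividing $\psi$ by a non-zero coordinate, we see that this holds exactly when $K\psi$ is spanned by a constant vector.

So $L$ is a solution if and only if $uo=\exp(tC)y$ for some $y\in Y(F)$. This $y$ is unique. It occurs for some $u$ exactly when $\tau_{C,y}\not\equiv0$, and then $u$ is defined over $F((t))$.

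Over $\C$, the map $t\mapsto(C,\exp(tC)y)$ is an entire curve in $\cX$. It leaves the affine open set $\cE$ exactly at the zeros of $\tau_{C,y}$.
\end{proof}

\begin{remark}
The factorization gives $\dot pp^{-1}=L_{\ge0}$. Hence $d\chi(L_0)=\frac d{dt}\log\chi(p(t))$ for every character $\chi$ of $P$. For principal $e$ and the fundamental weights, this is the usual formula $a_i=\frac d{dt}\log\tau_i$ for the diagonal entries.
\end{remark}

\section{Local study: the Kowalevski-Painlev\'e analysis}\label{sec:KP}

\subsection{Weight homogeneous solutions}
Let $\sigma_sL=s^2\Ad(\gamma(s)^{-1})L$. This action fixes $e$ and multiplies $\g_j$ by $s^{2-j}$. It preserves $\cS$ and contracts it to $e$ as $s\to0$. It extends from $\cE$ to $\cX$ by
\[
\sigma_s(C,y)=(\sigma_sC,\gamma(s)^{-1}y).
\]
A Laurent solution $L$ is weight homogeneous exactly when $\sigma_sL(s^2)\in\cE(F[[s]])$. We then write
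\begin{equation}\label{eq:ansatz}
L_j(t)=\sum_{k\in\frac12\mathbb Z_{\ge0}}L_j^{(k)}t^{\,k+j/2-1}\qquad(j\le1),
\end{equation}
and call $L^{(0)}=e+\sum_{j\le1}L_j^{(0)}$ its leading term. Holomorphic solutions are included, with $L^{(0)}=e$. Put
\[
d_w=\tfrac12(\lambda-w\lambda)(h).
\]

\begin{proposition}\label{prop:scaling}
Let $(C,y)\in\cX(F)$, with $y=uz$ as in \eqref{eq:type}. Then $\ord_t\tau_{C,y}\ge d_w$, and the following are equivalent:
\begin{enumerate}
\item $\ord_t\tau_{C,y}=d_w$;
\item $\exp(e)z\in\Omega$;
\item $(C,y)\in\cM$ and $L_{C,y}$ is weight homogeneous.
\end{enumerate}
When they hold, the leading term of $L_{C,y}$ is $(e,\exp(e)z)$.
\end{proposition}
\begin{proof}
Put $u_s=\gamma(s)^{-1}u\gamma(s)$. Both $u_s$ and $\sigma_sC$ are polynomial in $s$, with values $1$ and $e$ at $s=0$. We have
\[
\gamma(s)^{-1}\exp(s^2C)\gamma(s)=\exp(\sigma_sC).
\]
Since $e$ is nilpotent, the right side is a power series in $s$ with constant term $\exp(e)$. The vector $m\dot wv$ has $h$-weight $(w\lambda)(h)$, and so, with $g=um\dot w$,
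\begin{equation}\label{eq:tauscale}
\tau_{C,y}(s^2)=s^{2d_w}\,\tau\bigl(\exp(\sigma_sC)\,u_s\,m\dot w\bigr).
\end{equation}
The last factor lies in $F[[s]]$ and has constant term $\tau(\exp(e)m\dot w)$. This proves the inequality and the equivalence of (1) and (2). In the same way,
\begin{equation}\label{eq:curvescale}
\sigma_s\bigl(C,\exp(s^2C)y\bigr)=\bigl(\sigma_sC,\ \exp(\sigma_sC)\,u_sz\bigr)\in\cX(F[[s]]).
\end{equation}
This formal arc lies in the open set $\cE$ if and only if its initial point $(e,\exp(e)z)$ does. That is the equivalence of (2) and (3), and it identifies the leading term.
\end{proof}

So the weight homogeneous solutions are those whose $\tau$-function vanishes to the lowest order permitted by their type.

\subsection{The indicial equations}
Define a vector field on $\cE$ by
\[
\eta(L)=[L,L_{<0}]+L-\tfrac12[h,L].
\]
Substituting \eqref{eq:ansatz} in \eqref{eq:toda} shows that $\widetilde L=\sum_kL^{(k)}t^k$ satisfies $t\,d\widetilde L/dt=\eta(\widetilde L)$. As in \cite[Chapter 7]{AMV}, this gives the indicial equation and the recursion
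\begin{equation}\label{eq:rec}
\eta(L^{(0)})=0,\qquad (k-\cK)L^{(k)}=R^{(k)}\quad(k>0).
\end{equation}
Here the Kowalevski matrix $\cK$ is the derivative of $\eta$ at $L^{(0)}$, and $R^{(k)}$ is a polynomial in the $L^{(l)}$ with $l<k$. A zero of $\eta$ in $\cE$ is called a \emph{balance}.

The field $\eta$ is the sum of $\xi$ and half the generator of $\sigma$. It therefore extends to $\cX$ as
\begin{equation}\label{eq:eta}
\eta(C,y)=\bigl(C-\tfrac12[h,C],\ (C-\tfrac12h)\cdot y\bigr).
\end{equation}
We also need the identity
\begin{equation}\label{eq:conj}
e-\tfrac12h=-\tfrac12\Ad(\exp e)h .
\end{equation}

\begin{theorem}\label{thm:indicial}
The map $z\mapsto(e,\exp(e)z)$ is a bijection from $\{z\in Y^h:\exp(e)z\in\Omega\}$ onto the set of balances. For $z=m\dot wo\in Y^h(F)$, the residue $L^{(0)}_0$ is conjugate under $M(F)$ to $\frac12(h-w^{-1}h)$.
\end{theorem}
\begin{proof}
The first component of \eqref{eq:eta} is $\sum_{j\le0}(1-j/2)C_j$, which vanishes only for $C=e$. By \eqref{eq:conj}, the second component then vanishes exactly when $\exp(-e)y\in Y^h$.

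For the residue, factor $\exp(e)m\dot w=u'p$ with $u'\in N_-$ and $p\in P$, so that $L^{(0)}=\Ad(u'^{-1})e$. Applying $\Ad(u'^{-1})$ to \eqref{eq:conj} gives
\[
L^{(0)}-\tfrac12\Ad(u'^{-1})h=-\tfrac12\Ad(p)(w^{-1}h).
\]
The components of degree zero give $L^{(0)}_0=\frac12\Ad(m')(h-w^{-1}h)$, where $m'$ is the Levi part of $p$.
\end{proof}

\subsection{Spectrum of the Kowalevski matrix}
Following \cite{Xie}, we divide the eigenvalues into those of type C, which are the same at all balances, and those of type X.

\begin{theorem}\label{thm:spectrum}
At the balance of $z=m\dot wo$, the matrix $\cK$ is diagonalizable over $F$. Its eigenvalues are:
\begin{enumerate}
\item[(C)] $1+k/2$, with multiplicity $\dim\s_{-k}$, for $k\ge0$;
\item[(X)] $\frac12(w\alpha)(h)$, with multiplicity $n_\alpha$, for each $\alpha\in\Phi$ with $\alpha(h)>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $y_*=\exp(e)z$. The tangent space of $\cX$ at $(e,y_*)$ is $\s\oplus\g/\p_{y_*}$. By \eqref{eq:eta},
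\[
\cK(c,\bar x)=\Bigl(c-\tfrac12[h,c],\ \overline{c+[e-\tfrac12h,x]}\Bigr).
\]
The subspace $0\oplus\g/\p_{y_*}$ is invariant. By \eqref{eq:conj}, the action of $\cK$ on it is conjugate to that of $-\frac12\ad h$ on $\g/\p_z\cong\Ad(m\dot w)\n_-$. This action is diagonalizable, with the eigenvalues (X).

For $c\in\s_{-k}$ put $x_c=\sum_{i\ge0}(\ad e)^ic/(i+1)!$. Since $(\ad e)^ic$ has degree $2i-k$,
\[
c+[e-\tfrac12h,x_c]=\sum_{i\ge0}\Bigl(\frac1{i!}+\frac{k/2-i}{(i+1)!}\Bigr)(\ad e)^ic=\Bigl(1+\frac k2\Bigr)x_c .
\]
So $(c,\bar x_c)$ is an eigenvector with eigenvalue $1+k/2$. These vectors span a complement to the invariant subspace.
\end{proof}

\subsection{Compatibility conditions}
Fix a balance, with $z=go$ and $g=m\dot w$. Put $U_z=N_-\cap gN_-g^{-1}$. The orbit map $U_z\to N_-z$ is an isomorphism, and $\dim U_z$ is the number of positive eigenvalues of type X. Hence $\nu=\dim\cS+\dim U_z$ is the number of positive eigenvalues of $\cK$.

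\begin{theorem}\label{thm:compat}
The weight homogeneous solutions with this leading term are the $L_{C,uz}$ with $(C,u)\in\cS(F)\times U_z(F)$. At every resonance $k>0$, the component of $L^{(k)}$ in $\ker(k-\cK)$ can be chosen freely. Thus all compatibility conditions in \eqref{eq:rec} hold identically.
\end{theorem}
\begin{proof}
The first statement follows from Theorem \ref{thm:laurent} and Proposition \ref{prop:scaling}.

Since $\cK$ is diagonalizable, the components of the $L^{(k)}$ in $\ker(k-\cK)$, for $k>0$, form a point of $\mathbb A^\nu$. The recursion expresses all other components as polynomials in this point. It is solvable exactly when every $R^{(k)}$ has zero component in $\ker(k-\cK)$, and these are polynomial conditions on $\mathbb A^\nu$.

By \eqref{eq:curvescale}, the coefficients of $L_{C,uz}$ are polynomial in $(C,u)$. We obtain a morphism $\cS\times U_z\to\mathbb A^\nu$ whose image satisfies the conditions. It is injective on points over an algebraic closure of $F$, by Theorem \ref{thm:laurent}. Its source has dimension $\nu$, so its image is dense. Hence the conditions vanish identically. Each choice of the parameters gives a formal solution in $t^{1/2}$, and this is a Laurent solution by Theorem \ref{thm:laurent}.
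\end{proof}

\subsection{The lattice and the flag variety}
We now ask whether every flag gives a solution.

\begin{definition}
The element $e$ is \emph{definite over $F$} if $o$ is the only point $y\in Y(F)$ with $e\in\p_y$.
\end{definition}

Let $\omega=\exp(-f)\exp(e)\exp(-f)$. Then $\Ad(\omega)h=-h$, so $\omega^{-1}P_-\omega=P$.

\begin{lemma}\label{lem:alltypes}
For every $z\in Y^h(F)$ there is $u\in N_-(F)$ with $(e,uz)\in\cM$. In particular, solutions of every type exist.
\end{lemma}
\begin{proof}
The set $P_-\exp(e)N_-=P_-\omega N_-=\omega PN_-$ is dense in $G$. Write $z=go$. The regular function $x\mapsto\tau(xg)$ is non-zero and is semi-invariant under left translation by $P_-$. So it does not vanish identically on $\exp(e)N_-$. Finally, $N_-(F)$ is Zariski dense in $N_-$.
\end{proof}

\begin{theorem}\label{thm:definite}
The following are equivalent:
\begin{enumerate}
\item[(a)] $e$ is definite over $F$;
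\item[(b)] every $z\in Y^h(F)$ gives a balance, that is, $\exp(e)z\in\Omega$;
\item[(c)] every Laurent solution over $F$ is weight homogeneous;
\item[(d)] $\cM(F)=\cS(F)\times Y(F)$.
\end{enumerate}
If they fail, there is a solution, rational in $t$, that is not weight homogeneous.
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). Suppose that $z=go\in Y^h(F)$ and $\exp(e)z\in D$. By \eqref{eq:tauscale} with $C=e$ and $u=1$, we have $\tau_{e,z}\equiv0$. Let $v'$ be the leading coefficient of the polynomial $\exp(te)gv$. Then $ev'=0$ and $\langle v^*,v'\rangle=0$. Since $Y$ is closed in $\mathbb P(V)$, the line $Fv'$ is a point of $Y(F)$. It is fixed by $e$ and differs from $o$.

(b)$\Rightarrow$(c) and (b)$\Rightarrow$(d) follow from Proposition \ref{prop:scaling}.

(c)$\Rightarrow$(b). If (b) fails at $z$, take $u$ as in Lemma \ref{lem:alltypes}. Then $L_{e,uz}$ is rational in $t$, and by Proposition \ref{prop:scaling} it is not weight homogeneous. This also proves the last assertion.

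(d)$\Rightarrow$(a). Suppose that $y\ne o$ in $Y(F)$ is fixed by $e$, and let $v'$ span $y$. Then $ev'=0$, so $e$ kills each $h$-weight component of $v'$. The non-zero component $v''$ of lowest weight spans the point $y''=\lim_{s\to0}\gamma(s)y$ of $Y(F)$. As $y\neq o$, this weight is smaller than $\lambda(h)$. Hence $\langle v^*,\exp(te)v''\rangle=\langle v^*,v''\rangle=0$, and $(e,y'')\notin\cM$.
\end{proof}

When $e$ is not definite, the conclusion survives for generic spectral data. The \emph{Miura map}
\[
\mu:e+\g_1+\g_0\longrightarrow\cS
\]
is the restriction of the projection $\cE\to\cS$ to $\cE\cap\p$. Its source and target are affine spaces of the same dimension.

\begin{theorem}\label{thm:generic}
Let $F=\C$. Put $\cZ_C=\{y:(C,y)\notin\cM\}$ and $\Sigma=\{C\in\cS:\cZ_C\ne\emptyset\}$.
\begin{enumerate}
\item Every $\cZ_C$ has codimension at least two in $Y$.
\item $\Sigma$ is the set of points over which $\mu$ is not proper. It is empty if $e$ is definite, and it is a hypersurface otherwise.
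\end{enumerate}
\end{theorem}
\begin{proof}
The set $\cX\setminus\cM$ is closed, $\sigma$-stable and proper over $\cS$. Since $\sigma$ contracts $\cS$ to $e$, semicontinuity gives $\dim\cZ_C\le\dim\cZ_e$. Each $\cZ_C$ lies in $D$ and is stable under $\exp(\C C)$.

(1) A component of $\cZ_e$ of codimension one would be a component of $D$. It would be stable under $P_-$ and under $\exp(\C e)$. The group generated by these contains $\omega$, hence $P$, and so equals $G$. This is impossible.

(2) Let $\widetilde\cS=\{(C,y)\in\cX:C\in\p_y\}$, and let $\pi:\widetilde\cS\to\cS$ be the projection, which is proper and surjective. If $\cZ_C$ is non-empty, it contains a fixed point of the Zariski closure of $\exp(\C C)$, by Borel's fixed point theorem. Conversely, a point of $D$ fixed by $C$ lies in $\cZ_C$. As $\widetilde\cS\cap\cE=\cE\cap\p$, we obtain
\[
\Sigma=\pi\bigl(\widetilde\cS\setminus(\cE\cap\p)\bigr).
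\]

We claim that $\widetilde\cS$ is irreducible. We have $\s+[\g,C]=\g$ for $C=e$, and hence, using $\sigma$, for all $C\in\cS$. So the equivariant map $G\times_P\p\to\g$ is transverse to $\cS$, and $\widetilde\cS$ is smooth. Each connected component of $\widetilde\cS$ is $\sigma$-stable and proper over $\cS$, so it meets $\pi^{-1}(e)$. That fibre is the image of the Springer fibre of $e$, which is connected \cite{Sp}. This proves the claim.

Thus $\pi$ is a proper extension of $\mu$ in which the source of $\mu$ is dense. It follows that $\mu$ is dominant and that $\Sigma$ is its non-properness set. By Jelonek's theorem \cite{Je}, the non-properness set of a dominant polynomial map $\C^n\to\C^n$ is empty or a hypersurface. By Theorem \ref{thm:definite}, it is empty exactly when $e$ is definite.
\end{proof}

\section{Classification of the definite elements}\label{sec:definite}

An element is definite if and only if its components in the simple ideals are. So we now assume that $\g$ is simple over $F$ and $e\ne0$. Then $\Phi$ is irreducible, though possibly not reduced.

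\subsection{A criterion in terms of roots}
A \emph{marking} is a non-empty set $\Theta\subset\Pi$ together with a root $\tilde\alpha\in\{\alpha,2\alpha\}$ for each $\alpha\in\Theta$. We write $\widetilde\Theta$ for the set of the $\tilde\alpha$. A marking defines $H\in\operatorname{Lie}A$ by $\tilde\alpha(H)=2$ for $\alpha\in\Theta$ and $\beta(H)=0$ for $\beta\in\Pi\setminus\Theta$. When a marking is given, $\g_j$ and $M$ refer to $H$. We call $x\in\g_2$ \emph{anisotropic at $\alpha\in\Theta$} if
\[
(\Ad(m)x)^{\tilde\alpha}\ne0\qquad\text{for all }m\in M(F).
\]
By (F2) it suffices to test $m\in M^+$.

\begin{proposition}\label{prop:criterion}
\begin{enumerate}
\item The element $e$ is definite if and only if $h$ is defined by a marking and $e$ is anisotropic at every $\alpha\in\Theta$.
\item Given a marking, let $x\in\g_2$ be anisotropic at every $\alpha\in\Theta$. Then $H$ is the neutral element of an $\mathfrak{sl}_2$-triple through $x$, so $x$ is definite. The centralizer of $x$ in $M$ is reductive and contains no non-trivial $F$-split torus. Its Lie algebra contains no non-zero nilpotent element.
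\end{enumerate}
\end{proposition}
\begin{proof}
(1) Suppose that $\Ad(m)e$ has no component in $\g^\alpha\oplus\g^{2\alpha}$ for some $m\in M(F)$ and $\alpha\in\Theta$. The reflection $s_\alpha$ permutes the positive roots that are not proportional to $\alpha$. Hence $e$ fixes $m^{-1}\dot s_\alpha o\ne o$. For definite $e$ these components are therefore always non-zero. Since $\Ad(m)e\in\g_2$, exactly one $\tilde\alpha\in\{\alpha,2\alpha\}\cap\Phi$ has $\tilde\alpha(h)=2$, and $e$ is anisotropic at $\alpha$.

Conversely, assume anisotropy, and let $e$ fix $y\neq o$. By (F1), $y=p\dot wo$ with $p\in P(F)$ and $w\ne1$ of minimal length in $W_MwW_M$. Choose $\alpha\in\Pi$ with $w^{-1}\alpha<0$. Minimality on the left gives $\alpha\in\Theta$. Minimality on the right shows that $w$ sends negative roots of $M$ to negative roots, so $w^{-1}\alpha$ is not a root of $M$. Thus $\tilde\alpha$ is not a root of $\Ad(\dot w)\p$, and $(\Ad(p^{-1})e)^{\tilde\alpha}=0$. But $\Ad(p^{-1})e\in\Ad(m)e+\g_{>2}$ for some $m\in M(F)$. This contradicts anisotropy.

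(2) The roots $w\tilde\alpha$, for $w\in W_M$ and $\alpha\in\Theta$, span $(\operatorname{Lie}A)^*$. Indeed, their span is $W_M$-stable and contains $\Theta$. With a simple root $\delta$ it contains every adjacent $\beta\in\Pi\setminus\Theta$, because $s_\beta\delta-\delta$ is a non-zero multiple of $\beta$. Now use that the Dynkin diagram is connected. Moreover, each $M(F)$-conjugate of $x$ has a non-zero component in every $\g^{w\tilde\alpha}$.

By (F3), $x$ lies in a triple with neutral element $h'\in\g_0$. By (F2), after conjugating by $M(F)$ we may assume $h'\in\operatorname{Lie}A$. Then $h'-H$ commutes with $x$, so it is killed by all the $w\tilde\alpha$. Hence $h'=H$. The same argument shows that an $F$-cocharacter of $M$ fixing $x$ is trivial. The centralizer of $x$ in $M$ is the centralizer of the triple, so it is reductive. A non-zero nilpotent element in its Lie algebra would give a non-trivial cocharacter, by the Jacobson-Morozov theorem.
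\end{proof}

We call a marking \emph{admissible} if it belongs to a definite element.

\subsection{Reduction to one edge}
For any marking, $\g_2=\bigoplus_{\alpha\in\Theta}\uu_\alpha$. Here $\uu_\alpha$ is the $M$-stable sum of the $\g^\delta$ with $\delta\in\tilde\alpha+\mathbb Z(\Pi\setminus\Theta)$. Anisotropy at $\alpha$ depends only on the component in $\uu_\alpha$. If $\alpha$ has no neighbour outside $\Theta$, then $\uu_\alpha=\g^{\tilde\alpha}$, and anisotropy just means that this component is non-zero.

\begin{theorem}\label{thm:anyfield}
Every marking with $\Theta=\Pi$ is admissible. Its definite elements are the sums $\sum_{\alpha\in\Pi}e_\alpha$ with $0\ne e_\alpha\in\g^{\tilde\alpha}$. If an admissible marking has $\Theta\ne\Pi$, then the Dynkin diagram of $\Phi$ has a multiple edge, and $\Theta$ consists of all the vertices on one side of it.
\end{theorem}
\begin{proof}
The first two statements follow from Proposition \ref{prop:criterion} and the remarks above. For the last, it suffices to show that no $x\in\g_2$ is anisotropic at $\alpha$ if $\alpha\in\Theta$ is joined to some $\beta\notin\Theta$ by a simple edge. In that case $\alpha$ and $\beta$ span a subsystem of type $A_2$, and $\tilde\alpha=\alpha$.

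If $x^{\alpha+\beta}=0$, then $(\Ad(\dot s_\beta)x)^\alpha=0$. Otherwise, by (F3), $x^{\alpha+\beta}$ lies in a triple for which $\g^{-\beta}\oplus\g^\alpha$ is a module with weights $-1$ and $1$. So $\ad x^{\alpha+\beta}:\g^{-\beta}\to\g^\alpha$ is bijective. For $X\in\g^{-\beta}$ we have
\[
(\Ad(\exp X)x)^\alpha=x^\alpha+[X,x^{\alpha+\beta}],
\]
and this vanishes for a suitable $X$.
\end{proof}

\begin{corollary}
Let $e=\sum_{\alpha\in\Pi}e_\alpha$ with $0\ne e_\alpha\in\g^\alpha$. All Laurent solutions over $F$ are weight homogeneous, and they are parametrized by $\cS(F)\times Y(F)$. There are exactly $|W|$ balances over $F$. The exponents of type X at $w$ are the heights of the roots $w\alpha$, for $\alpha>0$, with multiplicities $n_\alpha$.
\end{corollary}

This follows from Theorems \ref{thm:indicial}, \ref{thm:spectrum} and \ref{thm:definite}, because here $M=Z_G(A)$ fixes each $\dot wo$. For split $\g$ we recover the results of \cite{Xie}, with residues $\rho^\vee-w^{-1}\rho^\vee$.

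Suppose now that $\Theta$ is one side of a multiple edge, and let $\alpha\in\Theta$ be the endpoint of that edge. The marking is admissible exactly when $\uu_\alpha$ contains an element that is anisotropic at $\alpha$. Put $\Pi'=\{\alpha\}\cup(\Pi\setminus\Theta)$ and $r=|\Pi'|\ge2$. Let $\g'$ be the simple subalgebra generated by the root spaces in the span of $\Pi'$. Then $\uu_\alpha=\g'\cap\g_2$, and $M^+$ lies in the group of $\g'$. In the standard coordinates for the root system of $\g'$, there are four cases.
\begin{enumerate}
\item[(I)] Type $B_r$ or $BC_r$, with $\tilde\alpha=\ve_r$.
\item[(II)] Type $C_r$ or $BC_r$, with $\tilde\alpha=2\ve_r$.
\item[(III)] Type $BC_2$, with $\tilde\alpha=\ve_1-\ve_2$.
\item[(IV)] Type $G_2$.
\end{enumerate}
For $\Phi$ of type $B_p$, $C_p$ or $BC_p$, the set $\Theta=\{\alpha_p\}$ gives case (I) or (II) with $r=p$. The set $\Theta=\{\alpha_1,\dots,\alpha_{p-1}\}$ has $r=2$, and gives case (II), (I) or (III) respectively. For $F_4$, the long simple roots give case (II) and the short ones give case (I), both with $r=3$.

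\begin{lemma}\label{lem:caseI}
In case {\rm(I)}, put $a=n_{\ve_1-\ve_2}$ and $b=n_{\ve_1}$, in the coordinates of $\g'$. Over any $F$, the marking is admissible if and only if $b>(r-1)a$.
\end{lemma}
\begin{proof}
Here $\uu_\alpha=\bigoplus_{i\le r}\g^{\ve_i}$. The subspace $\uu'=\bigoplus_{i<r}\g^{\ve_i}$ has codimension $b$. It is stable under a parabolic subgroup of $M$ of codimension $(r-1)a$. If $b>(r-1)a$, then $\Ad(M)\uu'$ is not dense in $\uu_\alpha$, and any $F$-point outside it is anisotropic at $\alpha$.

Conversely, let $e$ be definite. Consider the linear map
\[
\phi:\bigoplus_{i<r}\g^{\ve_r-\ve_i}\longrightarrow\g^{\ve_r},\qquad\phi(X)=[X,e].
\]
Its source consists of nilpotent elements of $\g_0$, so it is injective by Proposition \ref{prop:criterion}(2). Since $\Ad(\exp X)e=e+\phi(X)$, anisotropy shows that $e^{\ve_r}$ is not in its image. Hence $b>(r-1)a$.
\end{proof}

\subsection{Split algebras}
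\begin{theorem}\label{thm:split}
Let $\g$ be split, and let $e$ be definite but not principal. Then $\Theta$ is the set of long simple roots. The space $\uu_\alpha$ consists of
\begin{itemize}
\item the quadratic forms in $2$, $\ell$ or $3$ variables, in type $B_\ell$, $C_\ell$ or $F_4$ respectively;
\item the binary cubic forms, in type $G_2$.
\end{itemize}
For this marking, an element of $\g_2$ is anisotropic at every root of $\Theta$ if and only if this form has no non-trivial zero over $F$ and its other components are non-zero. In particular, over an algebraically closed field only the principal elements are definite.
\end{theorem}
\begin{proof}
All multiplicities are $1$, so Lemma \ref{lem:caseI} excludes case (I). Case (III) does not arise.

In case (II) we have $\g'=\mathfrak{sp}_{2r}$. The group $M^+$ acts on $\uu_\alpha$ as $SL_r(F)$ acts on quadratic forms. In case (IV), it acts as $SL_2(F)$ acts on binary forms, of degree $1$ if $\alpha$ is short and of degree $3$ if $\alpha$ is long. In both cases the $\tilde\alpha$-component of a form is its value at a fixed non-zero vector, and the group is transitive on non-zero vectors. So anisotropy at $\alpha$ means that the form has no non-trivial zero. A binary linear form always has one.
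\end{proof}

\subsection{Real forms}
For a complex simple algebra regarded as real, $Y(\R)$ is the complex flag variety. So the definite elements are the principal ones. The absolutely simple real algebras of rank at least two whose restricted diagram has a multiple edge are the following (c.f.\ \cite[Chapter X, Table VI]{He}):
\begin{itemize}
\item those of Table \ref{tab:real};
\item $F_{4(4)}$, $E_{6(2)}$, $E_{7(-5)}$, $E_{8(-24)}$, of type $F_4$, with long multiplicity $1$ and short multiplicities $1,2,4,8$;
\item the split form of $G_2$.
\end{itemize}

\begin{table}[ht]
\caption{Admissible markings $\widetilde\Theta$ with $\Theta\ne\Pi$, in real rank $p\ge2$. A dash means that the root does not exist.}\label{tab:real}
\begin{tabular}{|l|c|c|c|c|}
\hline
$\g$ & $(n_{\ve_1-\ve_2},n_{\ve_1},n_{2\ve_1})$ & $\{\alpha_1,\dots,\alpha_{p-1}\}$ & $\{\ve_p\}$ & $\{2\ve_p\}$\\
\hline
$\mathfrak{so}(p,q)$, $q>p$ & $(1,\,q-p,\,0)$ & yes & iff $q\ge2p$ & --\\
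$\mathfrak{su}(p,q)$, $q\ge p$ & $(2,\,2(q-p),\,1)$ & yes & iff $q\ge2p$ & yes\\
$\mathfrak{sp}(p,q)$, $q\ge p$ & $(4,\,4(q-p),\,3)$ & yes & iff $q\ge2p$ & no\\
$\mathfrak{sp}(2p,\R)$ & $(1,0,1)$ & no & -- & yes\\
$\mathfrak{so}^*(4p)$ & $(4,0,1)$ & yes & -- & yes\\
$\mathfrak{so}^*(4p+2)$ & $(4,4,1)$ & no & no & yes\\
$E_{6(-14)}$, $p=2$ & $(6,8,1)$ & no & yes & yes\\
$E_{7(-25)}$, $p=3$ & $(8,0,1)$ & yes & -- & yes\\
\hline
\end{tabular}
\end{table}

\begin{theorem}\label{thm:real}
For $F=\R$, the admissible markings with $\Theta\ne\Pi$ are exactly:
\begin{enumerate}
\item those indicated in Table \ref{tab:real};
\item the set of long simple roots of $F_{4(4)}$, $E_{6(2)}$, $E_{7(-5)}$ or $E_{8(-24)}$;
\item the set of short simple roots of $E_{7(-5)}$ or $E_{8(-24)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Case} (I). We apply Lemma \ref{lem:caseI}. The column $\{\ve_p\}$ is the inequality $n_{\ve_1}>(p-1)n_{\ve_1-\ve_2}$. For the algebras of type $C_p$, the column $\{\alpha_1,\dots,\alpha_{p-1}\}$ is the inequality $n_{\ve_1-\ve_2}>n_{2\ve_1}$. For the short roots of $F_4$, the short multiplicity must exceed $2$, which gives (3).

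\emph{Case} (II). This covers the column $\{2\ve_p\}$, the marking $\{\alpha_1,\dots,\alpha_{p-1}\}$ of $\mathfrak{so}(p,q)$, and (2). Suppose first that $n_{\tilde\alpha}=1$. Then $\g'$ is of Hermitian type, by the list above. Let $G'=K'A'N'$ be an Iwasawa decomposition of its connected Lie group, let $Z$ span the centre of $\operatorname{Lie}K'$, and let $\kappa$ be the Killing form of $\g'$.

If $X$ spans the highest root space, then $\Ad(G')X=\R_{>0}\Ad(K')X$. The function $\kappa(Z,\cdot)$ is constant on $\Ad(K')X$. The constant is non-zero, because the orbit spans $\g'$. Now $-\tilde\alpha$ is conjugate to the highest root. So $\kappa(Z,\cdot)$ does not vanish on the $G'$-orbit of a non-zero $X'\in\g^{-\tilde\alpha}$. Let $x$ be the component of $Z$ in $\uu_\alpha$. For $m\in M^+$,
\[
\kappa(\Ad(m)x,X')=\kappa(Z,\Ad(m^{-1})X')\ne0 .
\]
Hence $x$ is anisotropic at $\alpha$.

If $n_{\tilde\alpha}>1$, then $\g=\mathfrak{sp}(p,q)$. Here $\uu_\alpha$ is the space of skew-Hermitian forms on $\mathbb H^p$, acted on by $SL_p(\mathbb H)$, and the $\tilde\alpha$-component is the value at a fixed vector. Such a form is diagonalizable with entries $0$ or $i$. Since $i+\bar jij=0$, it has an isotropic vector when $p\ge2$. So the marking is not admissible.

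\emph{Case} (III). Suppose that $\g'$ is $\mathfrak{su}(2,q-p+2)$, $\mathfrak{sp}(2,q-p+2)$ or $\mathfrak{so}^*(10)$. Then $\uu_\alpha\cong l^\perp/l$ for an isotropic line $l$ in the standard representation. This space has Witt index one, and $M^+$ is transitive on its isotropic lines. The $\alpha$-component of $x$ vanishes exactly when $x$ is orthogonal to a fixed one of them. So $x$ is anisotropic at $\alpha$ if and only if $x^\perp$ has no isotropic vector.

In the first two algebras $\uu_\alpha$ is Hermitian of signature $(1,q-p+1)$, and any $x$ of positive norm works. In the third it is skew-Hermitian of dimension $3$ over $\mathbb H$. Then $\dim x^\perp\ge2$, and no $x$ works.

It remains to treat $E_{6(-14)}$. Here $\g_0=\R\oplus\mathfrak{su}(5,1)$ and $\g_2\otimes\C=\Lambda^3\C^6$. A definite $e$ satisfies $[\g_0,e]=\g_2$, so it is a generic trivector. Its stabilizer in $\mathfrak{sl}_6(\C)$ is therefore $\mathfrak{sl}_3\oplus\mathfrak{sl}_3$ \cite{SK}, which preserves no line in $\C^6$. By Proposition \ref{prop:criterion}(2), this stabilizer is the complexification of the Lie algebra of a compact subgroup of $SU(5,1)$. Every such subgroup preserves a line, a contradiction.

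\emph{Case} (IV). A real binary cubic has a real zero, so Theorem \ref{thm:split} excludes this case.
\end{proof}

\begin{remark}
The $\Theta$-positive pairs of \cite{GW} are the split forms with $\Theta=\Pi$, the Hermitian algebras of tube type with $\widetilde\Theta=\{2\ve_p\}$, the algebras $\mathfrak{so}(p,q)$ with $\Theta=\{\alpha_1,\dots,\alpha_{p-1}\}$, and the four cases in Theorem \ref{thm:real}(2). All of them are admissible.
\end{remark}

\section{An example: the matrix lattices}\label{sec:example}

Let $\g=\mathfrak{sl}_{nr}(\C)$, and let $e$ have identity matrices of size $r$ on the block superdiagonal. The block tridiagonal solutions of \eqref{eq:toda} are those of the open non-abelian Toda lattice. The double cosets correspond to the $n\times n$ matrices $(k_{ab})$ of non-negative integers with all row and column sums equal to $r$. Here $k_{ab}$ counts the indices of block $a$ that $w$ sends to block $b$.

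\begin{proposition}
The irreducible components of the set of balances correspond bijectively to these matrices. On the component $(k_{ab})$, the residue of the $a$-th diagonal block of $L$ is diagonalizable and has the eigenvalue $b-a$ with multiplicity $k_{ab}$. Each pair $(b,b')$ contributes the exponent $b'-b$ of type X, with multiplicity $\sum_{a<a'}k_{ab}k_{a'b'}$.
\end{proposition}
\begin{proof}
The components of $Y^h$ are the orbits $M\dot wo$. By Theorem \ref{thm:indicial}, we must find a balance in each. By the Birkhoff-K\"onig theorem, $(k_{ab})$ is a sum of $r$ permutation matrices. Write $\C^{nr}$ as a sum of $r$ copies of $\C^n$, on each of which $e$ is principal. Let $z$ be the direct sum of the $r$ coordinate flags given by these permutations. Principal elements are definite, so $\exp(e)$ moves each summand into its big cell. Hence $\exp(e)z\in\Omega$. The formulas follow from Theorems \ref{thm:indicial} and \ref{thm:spectrum}.
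\end{proof}

For $n,r\ge2$ the element $e$ is not definite, so these balances do not account for all singular solutions. To see the role of the field, take $\g=\mathfrak{sp}_{2r}(F)$ and an invertible symmetric matrix $Q$. Then
\[
L=\begin{pmatrix}\mathsf A&Q\\ \mathsf B&-\mathsf A^T\end{pmatrix},\qquad
\dot{\mathsf A}=Q\mathsf B,\qquad\dot{\mathsf B}=-\mathsf A^T\mathsf B-\mathsf B\mathsf A,
\]
with $\mathsf B$ symmetric, and $Y$ is the Lagrangian Grassmannian. By Theorem \ref{thm:split}, $e$ is definite exactly when $Q$ is anisotropic over $F$.

Suppose that $Q$ is anisotropic; for instance $Q=I$ over $\R$, or $Q=\operatorname{diag}(1,-2)$ over $\mathbb Q$. Then in every Laurent solution $\mathsf A$ has at most a simple pole, and its residue is an idempotent of some rank $k$. The exponents are as follows.
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
\text{type}&\text{X}&\text{X}&\text{X}&\text{C}&\text{C}\\ \hline
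\text{exponent}&-1&0&1&1&2\\ \hline
\text{multiplicity}&\binom{k+1}2&k(r-k)&\binom{r-k+1}2&\binom r2&\binom{r+1}2\\ \hline
\end{array}
\]

Now take $r=2$ and the isotropic form $Q=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For $C=e$ and $y$ the column space of $\binom{K}{I}$, with $K$ symmetric, the solution is $\mathsf A=QR$, $\mathsf B=\dot R$, where $R=(K+tQ)^{-1}$. The choice $K=\operatorname{diag}(1,0)$ gives
\[
\mathsf A=\begin{pmatrix}t^{-1}&-t^{-2}\\0&t^{-1}\end{pmatrix},\qquad
\mathsf B=\begin{pmatrix}0&-t^{-2}\\-t^{-2}&2t^{-3}\end{pmatrix},
\]
which is not weight homogeneous. Correspondingly, the Lagrangian plane spanned by the first and fourth basis vectors is fixed by $e$ and lies in $D$. It gives no solution for $C=e$.

\section{Further problems}\label{sec:problems}

\subsection{Poles of the remaining solutions}
Theorem \ref{thm:laurent} gives every Laurent solution in closed form. For solutions that are not weight homogeneous, however, we have only a lower bound for the order of the $\tau$-function. Also, not every type carries a balance. For $e=E_{13}\in\mathfrak{sl}_3$, the condition $\exp(e)\dot wo\in\Omega$ holds only for the identity and the longest element, while all six types occur by Lemma \ref{lem:alltypes}.

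\begin{problem}
For $e$ not definite, describe combinatorially the types that carry a balance, and find the orders of vanishing of $\tau$ that occur in each type.
\end{problem}

\subsection{Real regular solutions}
For a definite real $e$, the Toda flow extends to a complete flow on $\cS(\R)\times Y(\R)$, and Section \ref{sec:KP} describes each of its blow-ups. We have not determined which trajectories never blow up.

\begin{problem}
Find the solutions without real poles for the markings of Theorem \ref{thm:real}, and compare them with the positive flags of \cite{GW} when the marking is $\Theta$-positive.
\end{problem}

\end{document}
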